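# Casimirs of the Goldman Lie algebra and the center of the HOMFLYPT skein algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etingof proved that the Poisson center of the symmetric algebra of the Goldman Lie algebra of a closed surface is generated by the trivial loop. We strengthen this in two ways, for every compact oriented surface of negative Euler characteristic and over every field. First, we determine the polynomial and rational Casimirs and show that every finitely generated Poisson ideal is generated by Casimirs. Second, we determine the center of the quantization, the HOMFLYPT skein algebra, at every value $q\ne1$ of the quantum parameter, including all roots of unity.

## 1. Introduction

Let $\Sigma$ be a compact connected oriented surface with $\chi(\Sigma)<0$, and let $k$ be a field. Let $\Pi$ be the set of primitive free homotopy classes of oriented loops. Every nontrivial class is uniquely of the form $\gamma^m$ with $\gamma\in\Pi$ and $m\ge1$. Call $\gamma\in\Pi$ *peripheral* if it is a boundary component with either orientation.

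The Goldman Lie algebra $L$ [G] has a basis $e_w$ indexed by all free homotopy classes. Its bracket is the signed sum of loop products at intersection points:
$$[e_u,e_w]=\sum_{P\in u\cap w}\pm\, e_{u*_Pw}.$$
For $\nu\in k$, let $S_\nu$ be the polynomial ring $S^\bullet L$ with Turaev's Poisson bracket [T]
$$\{e_u,e_w\}=[e_u,e_w]-\nu\,(u\cdot w)\,e_ue_w,$$
where $u\cdot w$ is the algebraic intersection number. The usual bracket is the case $\nu=0$. Elements of the Poisson center are called *Casimirs*.

Let $s,v\in k^\times$ with $z=s-s^{-1}\neq0$. Put $q=s^2$ and $\delta=(v^{-1}-v)/z$. The *HOMFLYPT skein algebra* $\mathrm{Sk}$ is spanned by framed oriented links in $\Sigma\times\mathbb R$, modulo isotopy and the relations
$$D_+-D_-=zD_0,\qquad \text{positive curl}=v^{-1}\cdot\text{strand},\qquad D\sqcup\bigcirc=\delta D.$$
The product $DD'$ places $D$ above $D'$. This algebra quantizes $S^\bullet L$, with $\delta$ playing the role of the trivial loop $e_1$ [T].

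### Previous results

Etingof [E] proved that for closed $\Sigma$ and $k=\mathbb C$, the Poisson center of $S_0$ is $\mathbb C[e_1]$. Kabiraj [K1, K2] extended this to surfaces with boundary, to $S_\nu$, and to the enveloping algebra $U(L)$, over rings containing $\mathbb Z$. In these cases the center is generated by trivial and boundary-parallel loops. Chas–Kabiraj [CK] and Wakuda [W] proved related results for unoriented curves.

On the quantum side, [K2] computes the centers of homotopy skein algebras and of quotients of Turaev's algebra in which the self-crossing parameter $\hbar$ is zero. It does not treat the HOMFLYPT algebra itself. For the torus and generic parameters, Morton and Samuelson [MS] gave a presentation of that algebra. At roots of unity, the center of the Kauffman bracket skein algebra is known [BW, FKL]. Bonahon and Higgins [BH] constructed central elements of the $SL_n$ skein algebra and conjectured a description of its center.

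### New results

Call a class *inert* if it is trivial, a power of a peripheral class, or of the form $\gamma^m$ with $m=0$ in $k$.

**Theorem A.** *Let $k$ be any field and $\nu\in k$.*

1. *The Poisson center $Z$ of $S_\nu$ is generated by the $e_w$ with $w$ inert, together with all $e_w^{\,p}$ if $\operatorname{char}k=p>0$.*
2. *The Poisson center of $\operatorname{Frac}S_\nu$ is $\operatorname{Frac}Z$.*
3. *Every Poisson ideal of $S_\nu$ that is finitely generated as an ideal is generated by elements of $Z$.*

Part 1 in characteristic zero is the theorem of Etingof and Kabiraj. In Etingof's setting, part 3 says that the only finitely generated Poisson ideals are those generated by a polynomial in $e_1$. Finite generation is necessary, as the kernel of Goldman's map to functions on the rank one character variety shows.

For the quantum statement, let $A_m$ be the closure of the braid $\sigma_{m-1}\cdots\sigma_1$ in the thickened annulus. Let $\mathcal C=k[A_1,A_2,\dots]$, with products represented by nesting. We call its elements *patterns*. Put
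$$A(t)=1+z\sum_{m\ge1}A_mt^m.$$
If $q$ has finite order $d$, define patterns $Q_m$ by
$$\prod_{j=0}^{d-1}A(q^jt)=1+\sum_{m\ge1}Q_mt^{dm}.$$
For each $\gamma\in\Pi$, choose a blackboard-framed knot $K_\gamma$ lying over the hyperbolic geodesic in the class $\gamma$. Write $K_\gamma(\xi)\in\mathrm{Sk}$ for its satellite with pattern $\xi$.

**Theorem B.** *Let $k$ be any field and $s,v\in k^\times$ with $q=s^2\ne1$. The center of $\mathrm{Sk}$ is the polynomial algebra freely generated by:*

- *the $K_\gamma(A_m)$ with $\gamma$ peripheral and $m\ge1$;*
- *if $q$ is a root of unity, also the $K_\gamma(Q_m)$ with $\gamma$ nonperipheral and $m\ge1$.*

*Moreover, $\mathrm{Sk}$ is a domain, and every $u$ with $\mathrm{Sk}\,u\subseteq u\,\mathrm{Sk}$ is central.*

In particular, for a closed surface the center is $k$ exactly when $q$ is not a root of unity. To my knowledge, Theorem B is new, as is Theorem A apart from the case just noted. We make no claim about the $SL_n$ conjecture.

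The proofs test a central element against a long geodesic that spirals $N$ times around a given geodesic $\beta$. Smoothing one particular crossing then loses an exponentially small amount of length, while every other relevant smoothing loses at least a constant times $N^{-4}$. This isolates the effect of $\beta$. Lengths and small angles were used to prevent cancellation in [K1, K2], and threading and leading-term arguments appear in [BW, FKL].

## 2. Spiralling geodesics

Identify the interior of $\Sigma$ with a complete hyperbolic surface $X=\Gamma\backslash\mathbb H^2$ without cusps. Identify nontrivial classes $w$ with oriented closed geodesics, of length $\ell(w)$. Fix $r>0$ such that all discs of radius $4r$ embed in $X$. We use three standard facts:

- Only finitely many closed geodesics have length below a given bound.
- A primitive geodesic is peripheral if and only if no closed geodesic crosses it.
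- Two axes of elements of $\Gamma$ with a common endpoint coincide.

An intersection of curves means a pair of parameter values with the same image. Its *angle*, in $[0,\pi]$, is the angle between the forward tangent vectors. At corners we allow either one-sided tangent.

Fix a finite set $G\subset\Pi$ and a nonperipheral $\beta\in G$. Let $\ell=\ell(\beta)$, and let $b\in\Gamma$ represent $\beta$, with axis $B$. Use Fermi coordinates $(x,y)$, where $y$ is signed distance to $B$ and $b(x,y)=(x+\ell,y)$.

Choose $g\in\Gamma$ whose axis crosses $B$, at a point $P_0$. Replacing $g$ by $g^{-1}$ if necessary, we may prescribe the direction of this crossing. Write $g=\iota_{P_0}\iota_o$, where $\iota_P$ denotes the half-turn about $P$ and $o$ lies on the axis of $g$. Normalize the coordinates so that $o=(0,-y_0)$ with $y_0>0$, and write $P_0=(x_0,0)$. Put
$$x_N=x_0+N\ell/2,\qquad P_N=(x_N,0).$$
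Then $b^N=\iota_{P_N}\iota_{P_0}$, so $b^Ng=\iota_{P_N}\iota_o$.

The closed geodesic $\alpha_N$ of $b^Ng$ is therefore the image of the segment that starts at $o$ and has midpoint $P_N$. For large $N$, this segment is the graph
$$\tanh y=\tanh y_0\,\frac{\sinh(x-x_N)}{\sinh x_N},\qquad 0\le x\le 2x_N.\tag{1}$$
Its length $\ell_N$ satisfies $\cosh(\ell_N/2)=\cosh y_0\cosh x_N$. Hence
$$\ell_N=N\ell+\mathrm{const}+O(e^{-N\ell}).\tag{2}$$
The loop product of $\alpha_N$ and $\beta^n$ at $P_N$ is $\alpha_{N+n}$.

An *$(N,\varepsilon)$-spiral* is the closed curve in $X$ obtained from the graph of a strictly increasing, piecewise smooth function $y(x)$ that has the same endpoints as (1) and is within $C^1$-distance $\varepsilon$ of it.

**Lemma 1.** *There are $\theta,\varepsilon>0$ such that, for all large $N$:*

1. *every self-intersection of an $(N,\varepsilon)$-spiral has angle at least $\theta$, and in particular $\alpha_N$ is primitive;*
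2. *every intersection of $\alpha_N$ with a member of $G$ has angle at least $\theta$, except for its intersection with $\beta$ at $P_N$.*

*Proof.* Consider $(N_j,\varepsilon_j)$-spirals $c_j$ with $N_j\to\infty$ and $\varepsilon_j\to0$. Parametrize $c_j$ by $x$ modulo $2x_{N_j}$, taking representatives $t\in[-x_{N_j},x_{N_j}]$.

On bounded intervals, $c_j$ converges in $C^1$ to a complete geodesic $\lambda$. By (1), the forward half of $\lambda$ lifts to a ray asymptotic to $B$ and not contained in $B$. Thus $\lambda$ is not closed. Its unit tangent vectors are therefore pairwise distinct, and none is tangent to a closed geodesic.

If instead $|t_j|\to\infty$, then (1) shows that the unit tangent vectors of the graphs at $t_j$, translated by suitable powers of $b$, subconverge to a forward tangent vector of $B$.

Suppose part 1 fails. Then we can choose the $c_j$ with self-intersections $(t_j,t_j')$ whose angles tend to zero. After passing to a subsequence, the two tangent vectors have a common limit in the unit tangent bundle of $X$.

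If this limit is tangent to $\lambda$, then $t_j$ and $t'_j$ converge to the same finite value. This is impossible, since short arcs of the graphs embed in $X$.

Otherwise $|t_j|,|t_j'|\to\infty$. The stabilizer of $B$ is $\langle b\rangle$, so after translation by powers of $b$ the two points of the graph converge to the same point of $B$. They have the same image in $X$, so the translated points coincide for large $j$. Then two distinct points of the graph have the same $y$-coordinate, contradicting strict monotonicity.

For part 2, take intersections of $\alpha_{N_j}$ with a fixed $\gamma\in G$ whose angles tend to zero. A limiting tangent vector is tangent to $\gamma$, so $|t_j|\to\infty$ and $\gamma=\beta$. The lifts of $\beta$ form a locally finite disjoint family in the unit tangent bundle of $\mathbb H^2$. Hence for large $j$ the lift that meets the graph is $B$ itself, and the intersection is $P_{N_j}$. ∎

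## 3. Proof of Theorem A

Write $\partial_w=\partial/\partial e_w$. For $w=\gamma^m$ with $\gamma$ nonperipheral, put $E_w=m\,\partial_w$. For a finite set $\Omega$ of classes, let $k[\Omega]$ and $k(\Omega)$ be the polynomials and rational functions in the $e_w$ with $w\in\Omega$.

**Lemma 2.** *On $k(\Omega)$, each $E_w$ with $w\in\Omega$ is an integer linear combination of operators $f\mapsto\partial_u\{e_\alpha,f\}$ with $u\notin\Omega$.*

*Proof.* Let $w=\beta^n$. Apply Lemma 1 to the set $G$ of primitive roots of the nontrivial classes in $\Omega$. For $\gamma^m\in\Omega$,
$$[e_{\alpha_N},e_{\gamma^m}]=m\sum_{P\in\alpha_N\cap\gamma}\pm\, e_{\alpha_N*_P\gamma^m}.$$
If $P$ has angle at least $\theta$, cutting a corner gives
$$\ell(\alpha_N*_P\gamma^m)\le\ell_N+\ell(\gamma^m)-\eta,$$
where $\eta>0$ depends only on $\theta$ and $r$. By (2), for large $N$ such a product can equal $\alpha_{N+n}$ only if $\ell(\gamma^m)>\ell(w)$. The exceptional intersection $P_N$ produces $\alpha_{N+n}$ exactly when $\gamma^m=w$.

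For large $N$, the class $\alpha_{N+n}$ lies outside $\Omega\cup\{\alpha_N\}$, so $\partial_{\alpha_{N+n}}$ kills the terms involving $\nu$. Therefore
$$\partial_{\alpha_{N+n}}\{e_{\alpha_N},f\}=\pm E_wf+\sum_{w'\in\Omega,\ \ell(w')>\ell(w)}c_{w'}E_{w'}f,$$
where $w'$ runs over powers of nonperipheral classes and the integers $c_{w'}$ do not depend on $f$. Downward induction on $\ell(w)$ finishes the proof. ∎

By Lemma 2, every rational Casimir is killed by all the $E_w$. Conversely, $\{e_\alpha,\cdot\}=\sum_w\{e_\alpha,e_w\}\partial_w$ is a combination of the $E_w$. Indeed, $\{e_\alpha,e_{\gamma^m}\}$ is a multiple of $m$, and brackets with the trivial class or a power of a peripheral class vanish. So the Casimirs, polynomial or rational, are the common kernel of the $\partial_w$ with $w$ not inert. This proves parts 1 and 2.

Now let $I$ be a Poisson ideal with generators in $k[\Omega]$, and put $I_0=I\cap k[\Omega]$. The ideal $I$ is stable under $\partial_u$ for $u\notin\Omega$, since $\partial_u$ kills its generators. By Lemma 2, $I_0$ is stable under $\partial_w$ for every non-inert $w\in\Omega$.

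Write $f\in I_0$ as $\sum_J\zeta_Je^J$. Here $\zeta_J\in Z$, and the $e^J$ are monomials in the non-inert variables, with all exponents less than $p$ if $\operatorname{char}k=p>0$. For $J$ maximal among the exponents that occur, $\partial^Jf=J!\,\zeta_J$, so $\zeta_J\in I_0$. Subtracting $\zeta_Je^J$ and repeating shows that every $\zeta_J$ lies in $I_0$. This proves part 3. ∎

## 4. The length filtration

A *diagram* is a generic, piecewise smooth, oriented link diagram on $X$, with blackboard framing. Let $|D|$ be its total length.

For $\gamma\in\Pi$, let $U_\gamma$ be a thin collar of $\gamma$ in its annular cover. Its immersion in $X$ lifts to an embedding of $U_\gamma\times[0,1]$ as a *tube* around $K_\gamma$. We draw patterns in these tubes as closed braids. By thinning the tubes, we can make their strands arbitrarily $C^1$-close to $\gamma$.

Let
$$\mathcal P=\bigotimes_{\gamma\in\Pi}\mathcal C=k[A_{\gamma,m}:\gamma\in\Pi,\ m\geq1],\qquad \deg A_{\gamma,m}=m\,\ell(\gamma).$$
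Totally order $\Pi$ so that longer geodesics come first. Define a linear map $\Theta:\mathcal P\to\mathrm{Sk}$ by the ordered product
$$\Theta\Big(\bigotimes_\gamma\xi_\gamma\Big)=\prod_\gamma K_\gamma(\xi_\gamma).$$
Put $F_T=\Theta(\mathcal P_{\le T})$. Only finitely many monomials have degree at most $T$.

**Proposition 3.** *Over $k$, and also over $R=\mathbb Z[s^{\pm1},v^{\pm1},z^{-1}]$, the map $\Theta$ is bijective, and every diagram $D$ lies in $F_{|D|}$.*

Freeness of the skein module is due to Przytycki [P]. We give a proof because we need this particular basis and the length bound. Spanning adapts the disc flow of Hass and Scott [HS]. Independence uses the integration method of Kalfagianni and Lin [KL]. It suffices to work over $R$.

*Proof of spanning and the length bound.* Fix $T$ and put $V=\Theta(\mathcal P_{<T})$. We show by induction on the number of crossings that $|D|<T$ implies $D\in V$. By the inductive hypothesis, crossings may be switched freely modulo $V$ in any diagram of length less than $T$ with no more crossings than $D$.

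Let $\Delta$ be a disc of radius at most $r$ in general position. To *straighten* a diagram in $\Delta$, delete the components contained in $\Delta$, replace each arc in $\Delta$ by its geodesic chord, and perturb slightly to general position. This does not increase the number of crossings. It does not increase length either, apart from the arbitrarily small perturbation.

If we first switch crossings so that the tangle in $\Delta$ is layered with each component descending, straightening changes the skein class only by removing a factor $v^i\delta^j$. So it suffices to show that some diagram obtained from $D$ by repeated straightening lies in $V$. We keep all these diagrams of length less than $T$, and inside a fixed bounded convex neighborhood of the convex core of $X$.

Replace $D$ by such a diagram with the fewest components. All components of all later diagrams then have length at least $r$, since a shorter one could be deleted. Choose later diagrams $D_j$ whose lengths tend to the infimum, and parametrize their components at constant speed. By Arzelà–Ascoli, we may assume that each component converges uniformly and that its speed converges to a positive number.

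Each limit curve is a closed geodesic. Otherwise, on some short parameter interval, the distance between its endpoints would be less than the limiting arc length. Straightening $D_j$ in a disc containing that arc would save a fixed amount of length, contradicting the choice of infimum.

For large $j$, each component of $D_j$ thus lifts to a collar $U_\gamma$, with some winding number $m\ge1$. Switch crossings so that the link lies in the corresponding tubes and is layered within each tube. Arrange also that the height along each component is monotone, starting from an outermost point of that component in the collar, with one vertical segment closing it up.

The vertical segment can be pushed to the outer wall. A homotopy of paths in the annulus then gives an isotopy of the monotone part. So the component depends, up to isotopy, only on $m$ and on whether it ascends or descends. One of these two choices gives $A_m$. We obtain $\Theta(\mu)$, up to framing, for a monomial $\mu$ of degree $\lim|D_j|<T$. Hence $D\in V$. Since the set of degrees is discrete, $D\in F_{|D|}$.

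*Proof of independence.* Embed $R$ in the fraction field of $\mathcal O=\mathbb Q(t)[[h]]$ by $s=e^h$ and $v=e^{-th}$. Then $z\in h\mathcal O$ and $\delta\in\mathcal O$.

Call the unframed links $\Theta(\mu)\sqcup\bigcirc^j$, for monomials $\mu$, *base links*. Each homotopy class of links contains exactly one. We construct compatible invariants $J_n$ of unframed oriented links $\Lambda$, with values in the free $\mathcal O/h^n$-module on the monomials, such that
$$J_n(\Lambda_+)-J_n(\Lambda_-)=vz\,J_n(\Lambda_0-\delta\Lambda_-),$$
$$J_n(\Lambda\sqcup\bigcirc)=\delta J_n(\Lambda),\qquad J_n(\Theta(\mu))=\mu.$$

Start with $J_0=0$. Given $J_n$, the expression $vz\,J_n(\Lambda_0-\delta\Lambda_-)$ is defined modulo $h^{n+1}$. Call it the *jump* of the crossing change. We claim that the signed sum of jumps vanishes on every generic loop in the space of smooth maps $\bigsqcup S^1\to X\times\mathbb R$.

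By transversality, this sum is a homotopy invariant of the loop provided it vanishes around the two strata of codimension two: a cusp, and two simultaneous double points. Around a cusp there is one crossing change, at a small kink. Its jump is zero because $\Lambda_0=\Lambda_-\sqcup\bigcirc$. For two double points, switching the second changes the jump at the first by
$$v^2z^2J_n(\Lambda_{00}-\delta\Lambda_{0-}-\delta\Lambda_{-0}+\delta^2\Lambda_{--}).$$
This is symmetric in the two points, as required.

Since $X\times\mathbb R$ is aspherical, the fundamental group of the mapping space at a base link is the product of the centralizers in $\Gamma$ of its components. For a component of class $\gamma^m$, a generator is realized by rotating that component once along its own solid torus. For a trivial component, any element is realized by carrying a small unknot around a loop that avoids the other components. These are loops of embeddings, so they have no jumps. The claim follows.

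Homotopic components of a base link can also be interchanged by an isotopy. We may therefore define $J_{n+1}(\Lambda)$ as $\delta^j\mu$ plus the signed sum of jumps along any generic path from its base link $\Theta(\mu)\sqcup\bigcirc^j$.

This invariant reduces to $J_n$, so it satisfies the first relation. It satisfies the second because both sides have the same jumps and the same values on base links. The third holds by definition.

Let $J$ be the coefficientwise limit of the $J_n$. Since $vz\delta=1-v^2$, we have
$$v^{-1}J(\Lambda_+)-vJ(\Lambda_-)=zJ(\Lambda_0).$$
Thus $D\mapsto v^{-\operatorname{writhe}(D)}J(D)$ is well defined on the skein module over $R$. It sends each $\Theta(\mu)$ to a unit multiple of $\mu$, which proves independence. ∎

## 5. Smoothing a crossing loses length

Cutting the corners of a smoothed crossing may require further crossing changes, which create further terms. The next lemma bounds all these terms together.

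Call a diagram *$\varepsilon$-geodesic* if each component is within $C^1$-distance $\varepsilon$ of a closed geodesic, possibly traversed several times.

**Lemma 4.** *For each $\theta>0$ there is $c>0$ with the following property. Let $n\ge1$, and let $D$ be a $cn^{-2}$-geodesic diagram with $|D|\le n$. If $P$ is a crossing of angle at least $\theta$, then the oriented smoothing $D_P$ satisfies*
$$D_P\in F_{|D|-cn^{-4}}.$$

*Proof.* Below, $C$ denotes positive constants depending only on $X$. Put $\varepsilon=cn^{-2}$. Take a disc $\Delta$ centered at $P$, of generic radius in $[r/2,r]$, and lift it to $\mathbb H^2$.

Call a lifted component of $D$ a *strand* if it comes within $2r$ of $P$. Each strand has length at least $r$ inside the embedded disc of radius $3r$, so there are at most $Cn$ strands. Each is $\varepsilon$-close in $C^1$ to a geodesic line.

The points of $\partial\Delta$ within $2\kappa$ of a given line have angular measure at most $C\sqrt\kappa$. Take $\kappa=c_1n^{-2}$, with $c_1$ small in terms of $\theta$. There is then a diameter $\omega$ of $\Delta$ such that:

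- its direction lies strictly between the two forward tangents at $P$;
- its endpoints are at distance at least $2\kappa$ from all the lines above;
- it contains no crossing other than $P$.

Take $c$ small compared with $c_1$. If a strand meets $\omega$, its line passes within $\varepsilon$ of $\omega$ but stays $2\kappa$ away from both endpoints. That line therefore crosses $\omega$ at an angle whose sine is at least $\kappa/C$. Since $\varepsilon$ is much smaller than $\kappa$, the strand crosses $\omega$ exactly once.

Let $j$ be the number of arcs of $D\cap\Delta$ whose endpoints are separated by $\omega$. Each of these arcs meets $\omega$ once, and no other arc meets it. The choice of direction ensures that smoothing at $P$ removes two intersections with $\omega$. So $D_P$ meets $\omega$ in $j-2$ points.

By switching and smoothing crossings inside $\Delta$, write $D_P$ as a linear combination of diagrams that are layered and descending in $\Delta$. The underlying curves of each are obtained from $D_P$ by further smoothings. Hence at most $j-2$ of their arcs have endpoints separated by $\omega$. Each such diagram is a scalar multiple of its straightening $D'$ in $\Delta$.

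We compare $|D'|$ with $|D|$ using Crofton's formula, which expresses length as the integral of the number of intersections with geodesic lines. A generic line meets $D'\cap\Delta$ no more often than it meets $D\cap\Delta$, because a line meeting a chord also meets the arc that the chord replaced.

Let $I,I'\subset\partial\Delta$ be the intervals of length $\kappa$ centered at the ends of $\omega$. They are disjoint from $D$. A line joining $I$ to $I'$ thus meets $D\cap\Delta$ at least $j$ times and meets $D'\cap\Delta$ at most $j-2$ times. These lines have measure at least $\kappa^2/C$. Therefore
$$|D'|\le|D|-\kappa^2/C.$$
Proposition 3 gives the result, after decreasing $c$ if necessary. ∎

For $0\neq u\in\mathrm{Sk}$, let $\sigma(u)\in\mathcal P$ be the top homogeneous component of $\Theta^{-1}(u)$.

**Corollary 5.** *We have $F_TF_{T'}\subseteq F_{T+T'}$. The algebra $\mathrm{Sk}$ is a domain, and $\sigma(uu')=\sigma(u)\sigma(u')$.*

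*Proof.* Let $\mu,\mu'$ be monomials. Represent $\Theta(\mu\mu')$ by stacking the pattern of $\mu$ above that of $\mu'$ within each tube. This diagram has the same underlying curves as a diagram of $\Theta(\mu)\Theta(\mu')$.

The two diagrams differ only at crossings near transverse intersections of geodesics, or between strands following $\gamma$ and $\gamma^{-1}$. As the tubes shrink, these angles stay bounded below and the total length tends to $\deg\mu\mu'$. By Lemma 4, the difference has degree strictly less than $\deg\mu\mu'$. All three statements follow. ∎

## 6. Transparent patterns

Consider the skein algebra of the annulus with an input on one boundary circle and an output on the other, with product given by nesting. Its identity is an arc $e$ crossing the annulus. Let $a^n$ be the embedded arc making $n$ additional positive turns. For a pattern $\xi$, let $\xi^\uparrow$ and $\xi^\downarrow$ denote $\xi$ with $e$ placed above and below it, respectively.

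Morton [M, §§3–4] proved the following over $\mathbb Q(s,v)$. This algebra is commutative, and $\xi\mapsto\xi^\uparrow$ and $\xi\mapsto\xi^\downarrow$ are algebra homomorphisms. There is a power series $H(t)$ of patterns, with constant term $1$, such that
$$A(t)=\frac{H(st)}{H(s^{-1}t)},\qquad H(t)^\downarrow=\frac{1-sat}{1-s^{-1}at}\,H(t)^\uparrow.$$
We use Morton's choice of direction for $e$.

Define an algebra homomorphism $\tau:\mathcal C\to\mathcal C[a]$ by
$$\tau(A(t))=\varphi(at)A(t),\qquad \varphi(t)=\frac{(1-qt)(1-q^{-1}t)}{(1-t)^2}.$$
It is defined over $R$. Writing $\tau(\xi)=\sum_na^n\xi_n$, so that $\xi_0=\xi$, Morton's formulas give
$$\xi^\downarrow=\sum_{n\ge0}a^n\,\xi_n^\uparrow.\tag{3}$$
The term $a^n\xi_n^\uparrow$ is the arc $a^n$ lying above the pattern $\xi_n$.

We use (3) only inside links in $X\times\mathbb R$. By Proposition 3, the skein module of $X\times\mathbb R$ is free over $R$. Every such instance of (3) therefore holds over $R$, and hence over $k$, including at roots of unity.

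Let $\mathcal C^0=\{\xi\in\mathcal C:\tau(\xi)=\xi\}$.

**Lemma 6.** *If $q$ has infinite order, then $\mathcal C^0=k$. If $q$ has finite order $d$, then $\mathcal C^0$ is the polynomial ring on $Q_1,Q_2,\dots$.*

*Proof.* Suppose first that $q$ has finite order $d$. Then $d\ne0$ in $k$. Since $\prod_{j=0}^{d-1}\varphi(q^jt)=1$, each $Q_m$ lies in $\mathcal C^0$. The $Q_m$ are algebraically independent, because $Q_m-dzA_{dm}$ involves only the $A_i$ with $i<dm$.

Now let $q$ be arbitrary and $\xi\in\mathcal C^0$. Through the coefficients of $A(t)$, regard $\xi$ as a polynomial function on the group $W=1+t\bar k[[t]]$. It is invariant under multiplication by $\varphi(at)$ for every $a\in\bar k$.

Define an endomorphism of $W$ by
$$\nabla Y(t)=\frac{Y(qt)\,Y(q^{-1}t)}{Y(t)^2}.$$
Then $\nabla(1-at)=\varphi(at)$. To any finite order, every element of $W$ is a product of factors $1-at$. Hence $\xi$ is invariant under $\nabla W$.

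We have
$$\nabla(1+ct^n)=1+c\,q^{-n}(q^n-1)^2\,t^n+O(t^{n+1}).$$
Removing coefficients successively, we can multiply any $Y\in W$ by an element of $\nabla W$ to obtain a series $Y_0$ involving only powers $t^n$ with $q^n=1$. Then $\xi(Y)=\xi(Y_0)$.

If $q$ has infinite order, then $Y_0=1$, so $\xi$ is constant. If $q$ has order $d$, then
$$Y_0(t)^d=\prod_{j=0}^{d-1}Y(q^jt).$$
Since $d$ is invertible, the coefficients of $Y_0$ are polynomials over $k$ in the $Q_m(Y)$. The same is therefore true of $\xi(Y)$. ∎

Let $\mathcal P^0\subseteq\mathcal P$ be the graded subalgebra obtained by taking the tensor factor $\mathcal C$ for each peripheral $\gamma$ and $\mathcal C^0$ for every other $\gamma$.

**Lemma 7.** *The restriction of $\Theta$ to $\mathcal P^0$ is an injective algebra homomorphism with central image.*

*Proof.* For peripheral $\gamma$, the map $\xi\mapsto K_\gamma(\xi)$ is multiplicative. Its image is central because it can be pushed toward the boundary.

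For $\xi\in\mathcal C^0$, equation (3) says that a strand can pass through a tube carrying $\xi$ without changing the skein class. This holds for either direction of the strand, as one sees by rotating the tube about its core. So $K_\gamma(\xi)$ is central.

The element $K_\gamma(\xi\xi')$ is carried by two parallel tubes. Lifting the first above the second, and passing through strands where necessary, gives $K_\gamma(\xi\xi')=K_\gamma(\xi)K_\gamma(\xi')$. Injectivity follows from Proposition 3. ∎

## 7. Proof of Theorem B

Let $G\subset\Pi$ be finite and $\beta\in G$ nonperipheral. Construct $\alpha_N$ as in Section 2, choosing it to cross $\beta$ at $P_N$ in the direction of the arc $e$. Let $\tau_\beta$ denote $\tau$ applied to the tensor factor of $\mathcal P$ indexed by $\beta$.

**Proposition 8.** *Let $f\in\mathcal P$ be homogeneous of degree $T$ and involve only geodesics in $G$. Write $\tau_\beta(f)=\sum_na^nf_n$. For all large $N$,*
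$$\Theta(f)K_{\alpha_N}-K_{\alpha_N}\Theta(f)\equiv\sum_{n\ge1}\Theta\big(A_{\alpha_{N+n},1}\,f_n\big)\pmod{F_{T+\ell_N-N^{-5}}}.$$

*Proof.* Each $f_n$ is homogeneous of degree $T-n\ell$, so only finitely many $n$ occur. Decrease the constant $\theta$ of Lemma 1 so that all transverse intersections and self-intersections of members of $G$ also have angle at least $\theta$. Call a crossing *sharp* if its angle is at least $\theta/2$.

Put $\varepsilon_N=e^{-N\ell/2}$. For each $N$, take the tubes sufficiently thin and all perturbations sufficiently small. The diagrams used below will then be $O(\varepsilon_N)$-geodesic, of length at most $T+\ell_N+O(N\varepsilon_N)$.

These lengths are $O(N)$, so Lemma 4 gives a loss of at least $c'N^{-4}$ at each sharp crossing, with $c'>0$ independent of $N$. Consequently, for large $N$, **sharp crossings may be switched freely modulo $F_{T+\ell_N-N^{-5}}$.**

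*Step 1: isolating one crossing.* Choose a knot over $\alpha_N$ that passes through the tube of $\beta$ along a short arc $e$ over $P_N$, and otherwise avoids all the tubes of $\Theta(f)$. Let $\Lambda^\uparrow$ and $\Lambda^\downarrow$ be its unions with $\Theta(f)$, with $e$ respectively above and below the pattern in that tube.

By Lemma 1, every crossing involving this knot is sharp, except for the crossings of $e$ with that pattern. Hence
$$\Lambda^\uparrow\equiv K_{\alpha_N}\Theta(f),\qquad \Lambda^\downarrow\equiv\Theta(f)K_{\alpha_N}.$$
By (3), $\Lambda^\downarrow-\Lambda^\uparrow=\sum_{n\ge1}\Lambda_n$. Here $\Lambda_n$ is obtained by replacing $f$ with $f_n$, and $e$ with the arc $a^n$ lying above the pattern.

*Step 2: the shape of the new knot.* Draw $a^n$ as a straight segment in Fermi coordinates. The distinguished component of $\Lambda_n$ then projects to a curve $c_n$ given by a strictly increasing graph from $o$ to $(2x_{N+n},y_0)$.

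Compare this graph with that of $\alpha_{N+n}$, in the $C^1$ norm. By (1), on $[0,x_N]$ both satisfy
$$\tanh y=-e^{-x}\tanh y_0+O(\varepsilon_N).$$
On $[x_N,x_N+n\ell]$ both are $O(\varepsilon_N)$. The remaining interval is symmetric to the first. Thus $c_n$ is an $(N+n,O(\varepsilon_N))$-spiral. Together with (2), this verifies the bounds stated above for the diagrams of $\Lambda_n$.

Inside $U_\beta$, the arc $a^n$ lies above the pattern. Every other crossing of $c_n$ with $\Theta(f_n)$ is sharp. On the part inherited from $\alpha_N$, this is Lemma 1. On $a^n$, such a crossing is either near a transverse intersection of $\beta$ with a member of $G$, or is with a strand following $\beta^{-1}$ and has angle near $\pi$. Switching sharp crossings gives
$$\Lambda_n\equiv K'_n\,\Theta(f_n),$$
where $K'_n$ is a knot over $c_n$.

*Step 3: identifying the new knot.* Interpolate linearly between the graphs of $c_n$ and $\alpha_{N+n}$. All intermediate curves are $(N+n,O(\varepsilon_N))$-spirals, so their self-intersections have angle at least $\theta$ by Lemma 1.

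After rounding the small corners and perturbing, we obtain a generic regular homotopy in which every crossing is sharp. It consists of isotopies and Reidemeister moves II and III of curves. Each move can be performed on a knot diagram after switching suitable crossings. Lemma 4, applied to the knot alone, gives
$$K'_n-K_{\alpha_{N+n}}\in F_{\ell_{N+n}-c''N^{-4}}$$
with $c''>0$ independent of $N$. By Corollary 5 and (2),
$$\Lambda_n\equiv K_{\alpha_{N+n}}\Theta(f_n).$$
Finally, $\alpha_{N+n}$ is primitive and longer than every member of $G$. So this product equals $\Theta(A_{\alpha_{N+n},1}f_n)$. ∎

*Proof of Theorem B.* By Corollary 5 and Lemmas 6 and 7, it remains to show that $\mathrm{Sk}\,u\subseteq u\,\mathrm{Sk}$ implies $u\in\Theta(\mathcal P^0)$. This applies in particular to every central $u$.

Suppose not. Let $G$ be the set of geodesics occurring in $\Theta^{-1}(u)$. Among the homogeneous components of $\Theta^{-1}(u)$ that are not in $\mathcal P^0$, let $f$ have the largest degree $T$. There is a nonperipheral $\beta\in G$ with $\tau_\beta(f)\ne f$, so $f_n\neq0$ for some $n\ge1$.

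Consider $u_N=uK_{\alpha_N}-K_{\alpha_N}u$. The components of $u$ of degree greater than $T$ are central. Those of degree less than $T$ contribute an element of $F_{T+\ell_N-\eta}$, with $\eta>0$ independent of $N$. Hence, for large $N$,
$$u_N\equiv\sum_{n\ge1}\Theta(A_{\alpha_{N+n},1}f_n)\pmod{F_{T+\ell_N-N^{-5}}}.$$
By (2), each nonzero summand has degree
$$\ell_{N+n}+T-n\ell=T+\ell_N+O(e^{-N\ell})>T+\ell_N-N^{-5}.$$
The variables $A_{\alpha_{N+n},1}$ are distinct, and none occurs in any $f_m$ or in $\sigma(u)$. Therefore $u_N\neq0$, and $\sigma(u_N)$ is a nonempty sum of some of the nonzero terms $A_{\alpha_{N+n},1}f_n$.

On the other hand, $u_N\in u\,\mathrm{Sk}$, so $\sigma(u)$ divides $\sigma(u_N)$ by Corollary 5. Taking the coefficient of one of the new variables shows that $\sigma(u)$ divides a nonzero $f_n$ with $n\ge1$. This is impossible, since
$$\deg f_n=T-n\ell<T\le\deg\sigma(u).\qquad∎$$

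### The unframed algebra

The unframed HOMFLYPT algebra is defined by $v^{-1}\Lambda_+-v\Lambda_-=z\Lambda_0$ and $\bigcirc=\delta$. The map $D\mapsto v^{\operatorname{writhe}(D)}D$ identifies it linearly with $\mathrm{Sk}$. Both algebras are graded by $H_1(\Sigma;\mathbb Z)$.

**Corollary 9.** *The center of the unframed algebra is spanned by the homogeneous central elements of $\mathrm{Sk}$ whose homology class $h$ satisfies $v^{2h\cdot h'}=1$ for all $h'\in H_1(\Sigma;\mathbb Z)$.*

*Proof.* With a suitable sign convention for the intersection form, the unframed product of elements $u,u'$ of classes $h,h'$ is $v^{h\cdot h'}uu'$. So nonzero $u,u'$ commute in the unframed algebra if and only if $v^{2h\cdot h'}uu'=u'u$. Applying $\sigma$ shows that this is equivalent to having both $v^{2h\cdot h'}=1$ and $uu'=u'u$. The center is graded, and every class $h'$ contains a nonzero element, so the result follows. ∎
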